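\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}
\newtheorem{ex}[prop]{Example}
\newenvironment{pf}{\begin{proof}}{\end{proof}}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\clX}{\mathcal{X}}
\newcommand{\clK}{\mathcal{K}}
\newcommand{\clV}{\mathcal{V}}
\newcommand{\clO}{\mathcal{O}}
\newcommand{\clY}{\mathcal{Y}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\rel}{\mathfrak{r}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\End}{End}

\title[Decomposition and the Reid--Tai criterion]{Decomposition of orbifold quantum cohomology:\\ from gerbes to the Reid--Tai criterion}
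\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\clX$ be a smooth proper Deligne--Mumford stack with projective coarse moduli space. When $\clX$ is a gerbe, the decomposition conjecture predicts one summand of its Gromov--Witten theory for each sector of age $0$. We prove that for every $\clX$, with arbitrary stabilizers, the big quantum cohomology has at least as many summands as there are sectors of age less than $1$. More precisely, the spectrum of Euler multiplication is a finite map on the span of these sectors. As a consequence, if $K_\clX$ is nef, then the quantum cohomology is indecomposable exactly when $\clX$ agrees with its coarse space in codimension one and that space has canonical singularities.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The quantum cohomology of a smooth Deligne--Mumford stack $\clX$ (\cite{CR}, \cite{AGV}) is a family of ring structures on the cohomology of the inertia stack $I\clX$. It is a basic problem to decide when these rings split as products, and which features of $\clX$ make them split.

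Gerbes give a first answer. The {\em decomposition conjecture} of \cite{HHPS}, formulated for Gromov--Witten theory in \cite{TT1}, identifies the theory of a $G$-gerbe with a twisted theory of an \'etale cover of the base. Andreini, Jiang and Tseng proved it in genus $0$ for root gerbes \cite{AJT1}, and banded gerbes were treated in all genera in \cite{AJT2} and \cite{TT2}. The predicted number of summands can be read off from $I\clX$. Suppose that the base has trivial generic stabilizer. The components of the cover correspond to monodromy orbits of irreducible characters of $G$. There are as many of these as there are orbits of conjugacy classes, that is, sectors of $I\clX$ of age $0$.

The purpose of this paper is to show that this count belongs to a statement about all orbifolds, in which the threshold for the age is $1$. Call a sector {\em relevant} if its age is less than $1$. Let $\ell(\clX)$ be the number of relevant sectors, the untwisted one included. Let $N(\clX)$ be the number of local factors of the big quantum cohomology at the geometric generic point of its parameter space. We prove in Theorem \ref{thm:decomposition} that
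\begin{equation}\label{eq:main}
N(\clX)\geq \ell(\clX)
\end{equation}
for every smooth proper Deligne--Mumford stack $\clX$ with projective coarse moduli space. The inequality is sharp.

Behind (\ref{eq:main}) is a statement that holds at every value of the relevant parameters. If $\tau$ is any nonzero linear combination of the fundamental classes of relevant sectors, then the Euler element at $\tau$ is not nilpotent, even if only maps of degree $0$ are counted. Its eigenvalues determine $\tau$ up to finitely many choices (Theorem \ref{thm:spectrum}). For a linear quotient $[V/G]$ we also bound the number of nonzero eigenvalues from below in terms of the character table of $G$ (Theorem \ref{thm:local}).

The condition $\ell(\clX)=1$ is the Reid--Tai condition of birational geometry. We thus obtain a complete answer to the problem above for orbifolds with nef canonical bundle (Theorem \ref{thm:criterion}): {\em the quantum cohomology is indecomposable if and only if $\clX$ is isomorphic to its coarse space $X$ in codimension one and $X$ has canonical singularities}. Generic stabilizers, stabilizers along a divisor and non-canonical singularities all force a decomposition, and when $K_\clX$ is nef nothing else does.

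For abelian stabilizers the phenomenon is familiar. In physics, twisted fields of age between $0$ and $1$ are the localized tachyons of \cite{APS}, whose condensation was analyzed by mirror symmetry in \cite{Va}; the word ``relevant'' comes from that subject. For toric stacks, the behavior of quantum cohomology under discrepant birational maps is described in \cite{GW}, \cite{AS} and \cite{Ir2}. These are the closest earlier results, and \cite{Ir2} also formulates a general conjecture. Decompositions for blow-ups and for simple GIT wall-crossings are proved in \cite{Ir3} and \cite{GYY}, and the summands are studied as birational invariants in \cite{KKPY}. These decomposition theorems start from a toric mirror or from a second smooth model. For a general finite subgroup of $GL_n(\bbC)$ neither is available, and our proof uses neither. The easy implication in Theorem \ref{thm:criterion} is a degree count that is well known for varieties; see e.g.\ \cite{KKPY}.

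The main idea is to transport the decomposition of a residual gerbe $BG$ to the orbifold around it. The quantum cohomology of the local model $[V/G]$ has an equivariant deformation with parameter $\lambda$. As $\lambda\to\infty$ it approaches the center of the group algebra, and the eigenvalues of Euler multiplication grow at most like $\lambda^a$, where $a<1$ is an age. Using $G$-covers of a parametrized line, we show that an eigenvalue which vanishes at $\lambda=0$ vanishes there to order at least $1$. The coefficients of the characteristic polynomial are polynomials in $\lambda$, so the two estimates prevent all the eigenvalues from vanishing at $\lambda=0$.

The operator that we construct from these covers is a version for $[V/G]$ of the shift operators of \cite{OP}, \cite{BMO} and \cite{Ir1}, which go back to Seidel \cite{Se}. The relation between its eigenvalues and $\lambda$-derivatives is familiar from equivariant mirror symmetry, cf.\ \cite{Te}. The new step is the comparison of $\lambda=0$ with $\lambda=\infty$.

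Our results concern genus $0$. Unlike the decomposition conjecture, they do not identify the summands with the theories of other spaces. We also do not prove that failure of nefness of $K_\clX$ forces a decomposition.

In Section \ref{sec:pre} we fix notation and recall the standard facts that are needed. Section \ref{sec:local} treats linear quotients. Section \ref{sec:global} contains the results for general orbifolds.

\subsection*{Conventions}
The ground field is $\bbC$, and cohomology has complex coefficients. An {\em orbifold} is a connected smooth proper Deligne--Mumford stack $\clX$ whose coarse moduli space $X$ is projective. Its generic stabilizer may be nontrivial. A {\em sector} is a connected component of $I\clX$. If $g$ acts on a vector space with eigenvalues $\exp(2\pi\sqrt{-1}f_j)$, $0\leq f_j<1$, its {\em age} is $\sum_j f_j$. The age of a sector is computed on the tangent space of $\clX$. All cohomological degrees are complex degrees.

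\section{Preliminaries}\label{sec:pre}

\subsection{Orbifold quantum cohomology}\label{sub:qh}
Let $\clX$ be an orbifold and put $H:=H^{\mathrm{even}}(I\clX)$. A class in $H^{2j}$ of a sector of age $a$ is given degree $j+a$. Let $\clX_1=\clX,\clX_2,\dots,\clX_\ell$ be the relevant sectors, with ages $a_i<1$ and fundamental classes $\one_i$. Thus $\one_1=\one$ is the unit. Set
$$\rel:=\Big\{\tau=\sum_{i=1}^\ell x_i\one_i\Big\}\subset H.$$
Complete $\one_1,\dots,\one_\ell$ to a homogeneous basis of $H$ by classes $\phi_j$, with coordinates $t_j$. Each $\phi_j$ has degree at least $1$.

The big quantum product $\star$ is defined using the stacks $\clK_{0,k}(\clX,d)$ of twisted stable maps (\cite{AV}, \cite{AGV}). We let the Novikov variables $Q^d$ be indexed by numerical classes of effective curves in $X$. The following properties are standard; see \cite{AGV} and \cite{Ts}.
\begin{enumerate}
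\item[(Q1)] The product is commutative and associative with unit $\one$. It is compatible with the Poincar\'e pairing and does not depend on $x_1$.
\item[(Q2)] It is homogeneous if $\deg x_i=1-a_i$, $\deg t_j=1-\deg\phi_j$ and $\deg Q^d=-K_\clX\cdot d$.
\item[(Q3)] $\partial_{x_i}(\one_j\star)=\partial_{x_j}(\one_i\star)$.
\end{enumerate}
Since the $x_i$ have positive degrees, (Q2) shows that the structure constants lie in the integral domain $\bbC[x][[Q,t]]$. Let $\overline{K}$ be an algebraic closure of its fraction field.

\begin{defn}
Let $N(\clX)$ be the number of local factors of the algebra $(H\otimes\overline{K},\star)$. The quantum cohomology of $\clX$ is {\em indecomposable} if $N(\clX)=1$.
\end{defn}

The nilradical of this algebra is the kernel of the trace form $(\alpha,\beta)\mapsto\tr(\alpha\star\beta\,\star)$, and its codimension is $N(\clX)$.

Because the dependence on $x$ is polynomial, we may substitute any point $\tau\in\rel$. This gives an algebra $QH(\clX)_\tau$ over $\Lambda:=\bbC[[Q,t]]$. Setting $Q^d=0$ for $d\neq0$ and $t=0$ gives a $\bbC$-algebra $(H,\circ_\tau)$, which involves only maps of degree $0$. The {\em Euler element} is
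\begin{equation}\label{eq:euler}
E_\tau:=\sum_{i=1}^\ell(1-a_i)x_i\one_i.
\end{equation}
The usual Euler field contains in addition the class $c_1(\clX)$. By the divisor equation this class is nilpotent in $(H,\circ_\tau)$, so it does not affect the eigenvalues.

\subsection{Twisted stable maps to $BG$}\label{sub:BG}
Let $G$ be a finite group and let $V$ be a representation of dimension $n$, not necessarily faithful. For a conjugacy class $c$ and $g\in c$, let $a_c$ be the age of $g$, let $n_c:=\dim V^g$, and let $\zeta_c$ be the order of the centralizer $Z(g)$. Then
\begin{equation}\label{eq:ages}
a_c+a_{c^{-1}}=n-n_c.
\end{equation}
For a vector bundle $F$ with Chern roots $y_j$ put $e_\lambda(F):=\prod_j(\lambda+y_j)$. We extend $e_\lambda$ multiplicatively to $K$-theory, with values in Laurent series in $\lambda^{-1}$.

Let $M$ be $\Mbar_{0,k}$ or $\Mbar_{0,k}(\bbP^1,1)$. Correspondingly, let $\clK$ be the part of $\clK_{0,k}(BG)$ or of $\clK_{0,k}(\bbP^1\times BG,1)$ with monodromies $c_1,\dots,c_k$ at the markings. By \cite{ACV}, $\clK$ parametrizes admissible $G$-covers $P\to C$. It is smooth, and the forgetful map $p:\clK\to M$ is proper, flat and quasi-finite, of degree
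\begin{equation}\label{eq:degree}
\frac{1}{|G|}\,\#\{(g_1,\dots,g_k)\in c_1\times\dots\times c_k : g_1\cdots g_k=1\};
\end{equation}
see also \cite{JK}. Let $\pi$ be the projection from the universal twisted curve to $\clK$, and let $\clV$ be the vector bundle on this curve associated with $V$.

The fiber of $R^0\pi_*\clV$ is $(H^0(P,\clO_P)\otimes V)^G$. This is the space of vectors in $V$ fixed by the monodromy group of the cover. The Stein factorization of a family of nodal curves is \'etale, so $R^0\pi_*\clV$ is the bundle of a local system with finite monodromy. In particular it has no rational Chern classes, its rank is at most $n_{c_i}$ for every $i$, and $R^1\pi_*\clV$ is a vector bundle.

We recall the splitting property in the form that we need. Let $D\cong M'\times M''$ be a boundary divisor of $M$. Let $L$ be trivial or, in the second case, pulled back from $\bbP^1$. By the local description of admissible covers in \cite{ACV}, the part of $p^*D$ with monodromy $g\in c$ at the node has multiplicity $\ord(g)$. Its reduction is \'etale of degree $\zeta_c/\ord(g)$ over the product of the stacks of covers of the two sides. On it the normalization sequence gives, in $K$-theory,
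$$R\pi_*(\clV\otimes L)=R\pi'_*(\clV\otimes L)+R\pi''_*(\clV\otimes L)-V^g\otimes L|_{\mathrm{node}}.$$
The bundle $V^g$ has no rational Chern classes. By the projection formula,
\begin{multline}\label{eq:split}
p_*e_\lambda(-R\pi_*(\clV\otimes L))\big|_D
=\sum_c\zeta_c\,\big(\lambda+c_1(L|_{\mathrm{node}})\big)^{n_c}\\
\cdot\,p'_*e_\lambda(-R\pi'_*(\clV\otimes L))\otimes p''_*e_\lambda(-R\pi''_*(\clV\otimes L)),
\end{multline}
where the two branches of the node carry the classes $c^{-1}$ and $c$. The same argument applies equivariantly for a $\bbC^*$-action on $\bbP^1$, and after fixing the images of two markings to be $0$ and $\infty$.

\subsection{Derivatives of eigenvalues}
Eigenvalues may collide in our situation, so we use the following form of first-order perturbation theory.

\begin{lem}\label{lem:perturb}
Consider matrices over a field of characteristic zero with a derivation $f\mapsto f'$. Let $\Pi$ be an idempotent of rank $m>0$. Let $A$ commute with $\Pi$ and have a single eigenvalue $w$ on the image of $\Pi$. Then $\tr(\Pi A')=mw'$. If $A$ is invertible, then also $\tr(\Pi A^{-1}A')=mw'/w$.
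\end{lem}

\begin{pf}
Differentiating $\Pi^2=\Pi$ gives $\Pi\Pi'\Pi=0$ and $(1-\Pi)\Pi'(1-\Pi)=0$. Hence $\tr(\Pi'Z)=0$ whenever $Z$ commutes with $\Pi$. The first formula follows by differentiating $\tr(\Pi A)=mw$.

For the second, put $\tilde A:=\Pi A+1-\Pi$. Then $\det\tilde A=w^m$, $\tilde A^{-1}=\Pi A^{-1}+1-\Pi$ and $\tilde A'=\Pi'(A-1)+\Pi A'$. Therefore $mw'/w=\tr(\tilde A^{-1}\tilde A')=\tr(\Pi A^{-1}A')$.
\end{pf}

\section{Quantum cohomology of linear quotients}\label{sec:local}

In this Section we fix $G$ and $V$ as in Section \ref{sub:BG}. The goal is Theorem \ref{thm:local}, which produces nonzero eigenvalues of Euler multiplication on $[V/G]$.

\subsection{The equivariant product}
Let $H_G$ be the vector space with a basis $\one_c$ indexed by the conjugacy classes of $G$, and put $h:=\dim H_G$. Let
$$\tau=\sum_{a_c<1}x_c\one_c,\qquad \deg\one_c=a_c,\qquad\deg x_c=1-a_c,\qquad\deg\lambda=1.$$
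Define multilinear classes on $\Mbar_{0,k}$ and a pairing by
$$\Omega_k(\one_{c_1},\dots,\one_{c_k}):=p_*e_\lambda(-R\pi_*\clV),\qquad
\eta(\one_c,\one_{c'}):=\frac{\delta_{c',c^{-1}}}{\zeta_c\lambda^{n_c}}.$$
The quantum product of $[V/G]$, equivariant for the scaling action on $V$, is
\begin{equation}\label{eq:product}
\alpha\circ_{\tau,\lambda}\beta:=\sum_{k\geq0}\sum_c\frac{\zeta_c\lambda^{n_c}}{k!}
\left(\int_{\Mbar_{0,k+3}}\Omega_{k+3}(\alpha,\beta,\tau,\dots,\tau,\one_{c^{-1}})\right)\one_c,
\end{equation}
where $c$ runs over all conjugacy classes. Write $A_c(\lambda)$ for the operator $\one_c\circ_{\tau,\lambda}$.

\begin{lem}\label{lem:product}
The product (\ref{eq:product}) is homogeneous, and its structure constants lie in $\bbC[x,\lambda]$. The operators $A_c(\lambda)$ are self-adjoint for $\eta$. At $x=0$ and $\lambda=1$ the algebra is the center of $\bbC[G]$, with $\one_c$ the sum of the elements of $c$.
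\end{lem}

\begin{pf}
By Riemann--Roch for twisted curves (\cite{AGV}, Theorem 7.2.1), the class $-R\pi_*\clV$ has rank $\sum_ia_{c_i}-n$. Together with (\ref{eq:ages}), this gives homogeneity. By Section \ref{sub:BG}, $e_\lambda(R^0\pi_*\clV)$ is a power of $\lambda$ that divides the factor $\lambda^{n_c}$ in (\ref{eq:product}). So no negative powers of $\lambda$ occur. All the variables have positive degree, hence the structure constants are polynomials. Self-adjointness follows from the symmetry of $\Omega_k$. The last assertion is (\ref{eq:degree}) for $k=3$.
\end{pf}

\subsection{Covers of a parametrized line}
Let $Y_k\subset\Mbar_{0,k+2}(\bbP^1,1)$ be the locus of stable maps
$$\varphi:(C,q_0,q_\infty,p_1,\dots,p_k)\to\bbP^1\quad\text{with}\quad\varphi(q_0)=0,\quad\varphi(q_\infty)=\infty.$$
The ambient space is the Fulton--MacPherson space of $\bbP^1$ \cite{FM}, and $(0,\infty)$ lies in the open $PGL_2$-orbit of $\bbP^1\times\bbP^1$. Hence $Y_k$ is smooth and projective of dimension $k$. The stack $\clY_k$ of admissible $G$-covers over it is smooth for the same reason.

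For a nonempty subset $I\subset\{1,\dots,k\}$, let $D_I^0\subset Y_k$ be the boundary divisor whose general curve has one contracted component, carrying $q_0$ and the $p_i$ with $i\in I$. Define $D_I^\infty$ in the same way using $q_\infty$. Both are isomorphic to $\Mbar_{0,|I|+2}\times Y_{k-|I|}$. In the second factor the node takes the place of $q_0$, respectively $q_\infty$.

Let $\bbC^*$ act on $\bbP^1$ with tangent weight $z$ at $0$, and put $\deg z=1$. Then $[0]-[\infty]=z$ in $H^2_{\bbC^*}(\bbP^1)$. In the Fulton--MacPherson space, the preimage of a diagonal is the reduced sum of the boundary divisors lying over it. Pulling back by evaluation at $p_1$, we therefore get
\begin{equation}\label{eq:relation}
z=\sum_{I\ni1}[D_I^0]-\sum_{I\ni1}[D_I^\infty]\qquad\text{in }H^2_{\bbC^*}(Y_k).
\end{equation}

Let $L:=\varphi^*\clO_{\bbP^1}(-\infty)$, with its natural linearization. It has weight $0$ over $0$ and weight $z$ over $\infty$.

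\begin{lem}\label{lem:concave}
On $\clY_k$ we have $R^0\pi_*(\clV\otimes L)=0$. The sheaf $R^1\pi_*(\clV\otimes L)$ is a vector bundle, whose rank is the sum of the ages at the $k+2$ markings.
\end{lem}

\begin{pf}
A section of $\clV\otimes L$ on a fiber gives a section of $V\otimes L$ on the cover $P$. This section vanishes on each component that dominates $\bbP^1$, since $L$ has negative degree there. It is constant on each contracted component. Every connected component of $P$ dominates $\bbP^1$, so the section is zero. The rank follows from Riemann--Roch, since $\clV\otimes L$ has rank $n$ and degree $-n$.
\end{pf}

Define multilinear classes, whose first two arguments are placed at $q_0$ and $q_\infty$, by
$$\Theta_k(\one_{c_0},\one_{c_\infty};\one_{c_1},\dots,\one_{c_k}):=p_*e_\lambda\big(R^1\pi_*(\clV\otimes L)\big)\in H^*_{\bbC^*}(Y_k)[\lambda],$$
and put
$$B(\alpha,\beta):=\sum_{k\geq0}\frac1{k!}\int_{Y_k}\Theta_k(\alpha,\beta;\tau,\dots,\tau).$$
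Each integral lies in $\bbC[x,\lambda,z]$, because $Y_k$ is proper. By Lemma \ref{lem:concave}, $B(\one_c,\one_{c'})$ is homogeneous of degree $a_c+a_{c'}$. Hence the sum is finite and $B$ takes values in $\bbC[x,\lambda,z]$.

\begin{prop}\label{prop:ode}
If $a_c<1$, then
$$z\,\partial_{x_c}B(\alpha,\beta)=B\big(A_c(\lambda)\alpha,\beta\big)-B\big(\alpha,A_c(\lambda+z)\beta\big).$$
\end{prop}

\begin{pf}
The left-hand side equals
$$\sum_{k\geq0}\frac1{k!}\int_{Y_{k+1}}z\,\Theta_{k+1}(\alpha,\beta;\one_c,\tau,\dots,\tau).$$
Replace the factor $z$ by the right-hand side of (\ref{eq:relation}). On $D_I^0$, the bundle $L$ is trivial of weight $0$ on the contracted side, including the node. So for $|I|=j+1$, formula (\ref{eq:split}) shows that the integral over $D_I^0$ is
$$\sum_{c'}\zeta_{c'}\lambda^{n_{c'}}\int_{\Mbar_{0,j+3}}\Omega_{j+3}(\one_c,\alpha,\tau,\dots,\tau,\one_{c'^{-1}})\int_{Y_{k-j}}\Theta_{k-j}(\one_{c'},\beta;\tau,\dots,\tau).$$
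There are $\binom kj$ such sets $I$ containing $1$. Summing over $j$ and $k$ and comparing with (\ref{eq:product}), we find that the divisors $D_I^0$ contribute $B(A_c(\lambda)\alpha,\beta)$.

On $D_I^\infty$, the bundle $L$ is trivial of weight $z$ on the contracted side. The computation is the same, except that $\lambda$ becomes $\lambda+z$ in $\Omega_{j+3}$ and in the factor $\lambda^{n_{c'}}$. These divisors contribute $B(\alpha,A_c(\lambda+z)\beta)$.
\end{pf}

\subsection{The shift operator}
Define an operator $S$ on $H_G$ by
$$B(\alpha,\beta)=\eta(\alpha,S\beta).$$
The inverse of $\eta$ has polynomial entries, so $S\in\End(H_G)[x,\lambda,z]$. Write $S=S_0+zS_1+\cdots$. Let $\mu$ be the grading operator, $\mu(\one_c)=a_c\one_c$. Let
$$U:=\sum_{a_c<1}(1-a_c)x_cA_c(\lambda)$$
be the operator of multiplication by the Euler element.

\begin{lem}\label{lem:seidel}
The operator $S_0$ commutes with $U$, its determinant is $\lambda^{nh}$, and
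\begin{equation}\label{eq:key}
S_0\,\partial_\lambda U=\lambda\,\partial_\lambda S_0-nS_0+[\mu,S_0]+[U,S_1].
\end{equation}
\end{lem}

\begin{pf}
Since $A_c(\lambda)$ is self-adjoint, Proposition \ref{prop:ode} says that
$$z\,\partial_{x_c}S=A_c(\lambda)S-SA_c(\lambda+z).$$
The coefficients of $z^0$ and $z^1$ give
\begin{equation}\label{eq:orders}
[A_c,S_0]=0,\qquad \partial_{x_c}S_0=[A_c,S_1]-S_0\,\partial_\lambda A_c\qquad(a_c<1).
\end{equation}
In particular $S_0$ commutes with $U$.

The space $Y_0$ is a point. By (\ref{eq:degree}), Lemma \ref{lem:concave} and (\ref{eq:ages}), at $x=z=0$ we have
$$B(\one_c,\one_{c'})=\delta_{c',c^{-1}}\,\lambda^{n-n_c}/\zeta_c=\lambda^n\eta(\one_c,\one_{c'}).$$
So $S_0=\lambda^n\cdot\mathrm{id}$ at $x=0$, and $S_0$ is invertible over $\bbC(x,\lambda)$. By (\ref{eq:orders}),
$$\frac{\partial_{x_c}\det S_0}{\det S_0}=\tr\big(S_0^{-1}[A_c,S_1]\big)-\partial_\lambda\tr A_c=-\partial_\lambda\tr A_c.$$
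The polynomial $\tr A_c$ is homogeneous of degree $a_c<1$, so it does not involve $\lambda$. Thus $\det S_0$ is independent of $x$, and it equals $\lambda^{nh}$.

Finally, the coefficient of $\one_{c'}$ in $S_0\one_c$ is homogeneous of degree $n+a_c-a_{c'}$. This means that
$$\sum_{a_c<1}(1-a_c)x_c\,\partial_{x_c}S_0+\lambda\,\partial_\lambda S_0=nS_0-[\mu,S_0].$$
By (\ref{eq:orders}), the sum on the left equals $[U,S_1]-S_0\,\partial_\lambda U$. This proves (\ref{eq:key}).
\end{pf}

\subsection{Eigenvalues of Euler multiplication}
Equation (\ref{eq:key}) contains no derivatives in $x$, so we may give the $x_c$ arbitrary complex values. The eigenvalues of $U$ then lie in the Puiseux field $\bigcup_e\bbC((\lambda^{1/e}))$. They are integral over $\bbC[\lambda]$, so they contain no negative powers of $\lambda$. Their constant terms are the eigenvalues of $U|_{\lambda=0}$. The next Proposition excludes exponents strictly between $0$ and $1$.

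\begin{prop}\label{prop:lipschitz}
For all complex values of the $x_c$, every eigenvalue $w$ of $U$ satisfies $w(\lambda)=w(0)+O(\lambda)$.
\end{prop}

\begin{pf}
Decompose $H_G$, over the Puiseux field, into joint generalized eigenspaces of the commuting operators $U$ and $S_0$. Choose one on which $U$ has eigenvalue $w$. Let $\Pi$ be the projector onto it, and let $s$ be the eigenvalue of $S_0$ there. Since $\det S_0=\lambda^{nh}$ for every value of $x$, the operator $S_0$ is invertible and $s\neq0$.

Multiply (\ref{eq:key}) on the left by $\Pi S_0^{-1}$ and take traces. The two commutators contribute nothing, because $\Pi S_0^{-1}$ commutes with $S_0$ and with $U$. Lemma \ref{lem:perturb} gives
\begin{equation}\label{eq:ws}
\frac{dw}{d\lambda}=\frac{\lambda}{s}\frac{ds}{d\lambda}-n.
\end{equation}
For any nonzero Puiseux series $s$, the right-hand side contains no negative powers of $\lambda$. Hence every nonconstant term of $w$ has exponent at least $1$.
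\end{pf}

\begin{thm}\label{thm:local}
Let $\tau=\sum_{a_c<1}x_c\one_c$ be nonzero, with $x_c\in\bbC$. Let $a$ be the largest age of a class $c$ with $x_c\neq0$. Let $k\geq1$ be the number of irreducible representations of $G$ on which the central element
$$\tau^{\mathrm{top}}:=\sum_{a_c=a}x_c\sum_{g\in c}g\in\bbC[G]$$
acts by a nonzero scalar. Then $U|_{\lambda=0}$ has at least $(1-a)k$ nonzero eigenvalues, counted with multiplicity. In particular it is not nilpotent.
\end{thm}

\begin{pf}
Let $\epsilon_k$ be the $k$-th elementary symmetric function of the eigenvalues of $U$. We first compute its degree in $\lambda$.

Regard the $x_c$ with $a_c\leq a$ as variables, and set the others to zero. Then $\epsilon_k\in\bbC[x,\lambda]$ is homogeneous of degree $k$. It lies in the ideal $(x)^k$, since the entries of $U$ lie in $(x)$. So any monomial $x_{c_1}\cdots x_{c_b}\lambda^j$ occurring in $\epsilon_k$ has $b\geq k$ and
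$$j=k-\sum_{i=1}^b(1-a_{c_i})\leq k-k(1-a)=ka.$$
Equality holds exactly when $b=k$ and all the $c_i$ have age $a$. The sum of the terms with $j=ka$, evaluated at $\lambda=1$, is therefore the $k$-th elementary symmetric function of the eigenvalues of
$$(1-a)\sum_{a_c=a}x_c\cdot\big(A_c|_{x=0,\,\lambda=1}\big).$$
By Lemma \ref{lem:product}, this operator is multiplication by $(1-a)\tau^{\mathrm{top}}$ on the center of $\bbC[G]$. For the given values of the $x_c$ it has exactly $k$ nonzero eigenvalues, so that symmetric function is nonzero. We conclude that, at $\tau$, the polynomial $\epsilon_k\in\bbC[\lambda]$ is nonzero of degree $ka$.

Now let $m$ be the number of nonzero eigenvalues of $U|_{\lambda=0}$. If $m\geq k$ there is nothing to prove. Otherwise, by Proposition \ref{prop:lipschitz}, all but $m$ of the eigenvalues of $U$ are $O(\lambda)$. Hence any product of $k$ eigenvalues is $O(\lambda^{k-m})$, and $\lambda^{k-m}$ divides $\epsilon_k$. Therefore $k-m\leq ka$.
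\end{pf}

\begin{ex}
Take $[\bbC/\mu_2]$, let $\sigma$ be the twisted class, and put $\tau=x\sigma$. Then $\sigma\circ\sigma=\lambda\one-\frac x2\sigma$, and $S_0$ is multiplication by $\sigma\circ\sigma$. If $y^2+\frac x2y=\lambda$, the corresponding eigenvalues are $w=\frac x2y$ and $s=y^2$. For $x\neq0$ the two branches are $w=\lambda+\cdots$ and $w=-\frac{x^2}4-\lambda+\cdots$. On them $s$ vanishes to order $2$ and $0$ respectively, in agreement with (\ref{eq:ws}).
\end{ex}

\section{Decomposition of quantum cohomology}\label{sec:global}

We return to an orbifold $\clX$ and the notation of Section \ref{sub:qh}.

\subsection{Restriction to a residual gerbe}
Let $\xi$ be a point of $\clX$, with stabilizer $G$ and tangent space $V$. The inclusion $\iota:BG\to\clX$ of the residual gerbe induces a map
$$\iota^*:H\to H^0(IBG)=H_G.$$
It kills classes of positive ordinary degree. It sends the fundamental class of a sector to the sum of the $\one_c$ such that $(\xi,g)$ lies in that sector for $g\in c$. In particular it preserves degrees, and it sends $E_\tau$ to the Euler element of $\iota^*\tau$.

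\begin{lem}\label{lem:restrict}
For every $\tau\in\rel$, the map $\iota^*$ is a homomorphism of unital algebras
$$(H,\circ_\tau)\to(H_G,\circ_{\iota^*\tau,\,\lambda=0}).$$
\end{lem}

\begin{pf}
The product $\circ_\tau$ is computed by pulling classes back to $\clK_{0,k+3}(\clX,0)$, capping with the virtual class, and pushing forward by the last evaluation map. The last step is followed by the inversion of sectors and by the usual factor that accounts for rigidification (\cite{AGV}, Section 6). These two operations are the same for $\clX$ and for $BG$.

A twisted stable map of degree $0$ lies over a single point of $X$. So $\clK_{0,k+3}(\clX,0)$ maps to $X$, and its formation, with its evaluation maps and obstruction theory, commutes with \'etale base change on $X$. \'Etale locally on $X$, the pair $(\clX,\xi)$ is isomorphic to $([V/G],0)$.

A twisted stable map to $[V/G]$ is a twisted stable map to $BG$ together with a section of $\clV$. Thus the moduli stack for $[V/G]$ is the total space of the vector bundle $R^0\pi_*\clV$ over $\clK_{0,k+3}(BG)$. It is smooth, and its obstruction bundle is the pull-back of $R^1\pi_*\clV$. If the monodromy at the last marking is $g\in c^{-1}$, then the last evaluation map is given by the evaluation map for $BG$ and the linear inclusion $R^0\pi_*\clV\subset V^g$.

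It follows that $\clK_{0,k+3}(\clX,0)$ is smooth, and that its virtual class is the Euler class of the obstruction bundle. It also follows that the preimage, under the last evaluation map, of the residual gerbe at $(\xi,g)$ is the corresponding part of $\clK_{0,k+3}(BG)$, with excess bundle $V^g/R^0\pi_*\clV$. By the excess intersection formula, $\iota^*(\alpha\circ_\tau\beta)$ is computed on $\clK_{0,k+3}(BG)$ from $\iota^*\alpha$, $\iota^*\beta$, $\iota^*\tau$ and the class
$$e(R^1\pi_*\clV)\,e(V^g/R^0\pi_*\clV)=\big(\lambda^{n_c}e_\lambda(-R\pi_*\clV)\big)\big|_{\lambda=0}.$$
This is formula (\ref{eq:product}) at $\lambda=0$.
\end{pf}

\subsection{The spectrum}
Let $\Sigma:\rel\to\bbC^{\dim H}$ be the polynomial map that sends $\tau$ to the non-leading coefficients of the characteristic polynomial of $E_\tau\circ_\tau$. It is an analogue of the Lyashko--Looijenga map, whose finiteness for simple singularities is classical \cite{Lo}.

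\begin{thm}\label{thm:spectrum}
Let $\clX$ be an orbifold.
\begin{enumerate}
\item For every nonzero $\tau\in\rel$, the element $E_\tau$ is not nilpotent in $(H,\circ_\tau)$.
\item The morphism $\Sigma$ is finite.
\item The eigenvalues of $E_\tau\circ_\tau$, viewed as algebraic functions of $x$, generate a field of transcendence degree $\ell(\clX)$. For each $j$, the set of $\tau$ at which there are at most $j$ distinct eigenvalues is closed of dimension at most $j$.
\end{enumerate}
\end{thm}

\begin{pf}
(1) Choose $i$ with $x_i\neq0$, and a point $(\xi,g)$ of $\clX_i$. In $\iota^*\tau$, the coefficient of the conjugacy class of $g$ is $x_i$, so $\iota^*\tau\neq0$. By Theorem \ref{thm:local}, $\iota^*E_\tau$ is not nilpotent. By Lemma \ref{lem:restrict}, neither is $E_\tau$.

(2) By (Q2), the components of $\Sigma$ are homogeneous elements of positive degree in the positively graded ring $\bbC[x]$. By (1), their only common zero is the origin. So the quotient of $\bbC[x]$ by the ideal they generate has finite dimension. By the graded Nakayama lemma, $\bbC[x]$ is a finite module over the subring they generate.

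(3) The field generated by the eigenvalues contains the components of $\Sigma$ and is algebraic over the field they generate. The latter has transcendence degree $\ell(\clX)$ by (2). The monic polynomials with at most $j$ distinct roots form a closed set of dimension at most $j$, and so does its preimage under a finite morphism.
\end{pf}

\subsection{Decomposition}

\begin{thm}\label{thm:decomposition}
Let $\clX$ be an orbifold.
\begin{enumerate}
\item The classes $\one_1,\dots,\one_\ell$ are linearly independent modulo the nilradical of $(H\otimes\overline{K},\star)$. In particular $N(\clX)\geq\ell(\clX)$.
\item If $\tau\in\rel$ is not a multiple of $\one$, then $QH(\clX)_\tau$ is an orthogonal product of at least two nonzero $\Lambda$-algebras. For $\tau$ in a dense open subset of $\rel$, it is such a product with at least $\ell(\clX)$ factors.
\end{enumerate}
\end{thm}

\begin{pf}
(1) Work first with $(H,\circ_\tau)$ over an algebraic closure of $\bbC(x)$. Write $A_i:=\one_i\circ_\tau$ and $U:=E_\tau\circ_\tau$, and let $\mu$ be the grading operator on $H$. By (Q3) and (Q2),
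$$\partial_{x_i}U=(1-a_i)A_i+\sum_j(1-a_j)x_j\,\partial_{x_j}A_i=A_i-[\mu,A_i].$$
Let $\Pi$ be the projector onto a local factor, and let $\chi$ be the homomorphism to its residue field. Multiply the last equation by $\Pi$ and take traces. Since $\Pi$ commutes with $A_i$, Lemma \ref{lem:perturb} gives
$$\partial_{x_i}\big(\chi(E_\tau)\big)=\chi(\one_i).$$
The functions $\chi(E_\tau)$ are the eigenvalues of $U$. By Theorem \ref{thm:spectrum}(3), their Jacobian matrix has rank $\ell$. So the matrix $(\chi(\one_i))_{\chi,i}$ has rank $\ell$, and the $\one_i$ are independent modulo the nilradical.

Equivalently, the $\ell$ linear forms $\beta\mapsto\tr(\one_i\star\beta\,\star)$ are independent after specialization to $Q=t=0$. Their coefficients lie in $\bbC[x][[Q,t]]$, and a minor with nonzero specialization is nonzero. Hence they are independent over $\overline{K}$, which proves (1).

(2) Suppose that $E_\tau\circ_\tau$ has a single eigenvalue $u$, and put $\tau':=\tau-u\one$. By (Q1) the products $\circ_{\tau'}$ and $\circ_\tau$ agree, and $E_{\tau'}=E_\tau-u\one$ is nilpotent. Theorem \ref{thm:spectrum}(1) gives $\tau=u\one$. So if $\tau$ is not a multiple of $\one$, there are at least two distinct eigenvalues. By Theorem \ref{thm:spectrum}(3), there are at least $\ell(\clX)$ on a dense open set.

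The distinct eigenvalues give a complete system of orthogonal idempotents in $(H,\circ_\tau)$. The ring $\Lambda$ is an inverse limit of Artinian local $\bbC$-algebras, so this system lifts uniquely to $QH(\clX)_\tau$. The resulting factors are orthogonal for the Poincar\'e pairing by (Q1).
\end{pf}

\begin{thm}\label{thm:criterion}
For an orbifold $\clX$ with coarse space $X$, the following are equivalent:
\begin{enumerate}
\item[(a)] the algebra $(H,\circ_\tau)$ is local for every $\tau\in\rel$;
\item[(b)] $\ell(\clX)=1$;
\item[(c)] $\clX\to X$ is an isomorphism in codimension one, and $X$ has canonical singularities.
\end{enumerate}
These conditions hold whenever the quantum cohomology of $\clX$ is indecomposable. If $K_\clX$ is nef, they are equivalent to indecomposability.
\end{thm}

\begin{pf}
Condition (b) says that every nontrivial element of every stabilizer has age at least $1$. This excludes nontrivial elements that act trivially or as pseudo-reflections, and their absence means precisely that $\clX\to X$ is an isomorphism in codimension one. In that case the Reid--Tai criterion (\cite{Re}, Theorem 4.11) says that $X$ is canonical if and only if all nontrivial elements have age at least $1$. So (b) and (c) are equivalent.

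By Theorem \ref{thm:decomposition}(2), (a) implies (b). By Theorem \ref{thm:decomposition}(1), so does indecomposability.

Assume (b). Then $H=\bbC\one\oplus H^{>0}$, and by (Q1) the product does not depend on $x$. Hence $(H,\circ_\tau)$ is a finite-dimensional graded algebra with degree $0$ part $\bbC$, which proves (a).

Suppose in addition that $K_\clX$ is nef. Then all the variables $Q^d$ and $t_j$ have degree at most $0$. By (Q2), the product of two homogeneous classes $\alpha,\beta\in H$ involves only classes of degree at least $\deg\alpha+\deg\beta$. So $H^{>0}\otimes\overline{K}$ is a nilpotent ideal of codimension one, and $N(\clX)=1$.
\end{pf}

\begin{cor}
Let a finite group $G$ act faithfully on a smooth projective variety $Y$ with numerically trivial canonical bundle. The quantum cohomology of $[Y/G]$ is decomposable if and only if $Y/G$ is uniruled.
\end{cor}

\begin{pf}
Koll\'ar and Larsen \cite{KL} proved that $Y/G$ is uniruled if and only if some nontrivial element of $G$ has age less than $1$ at one of its fixed points. The canonical bundle of $[Y/G]$ is nef, so Theorem \ref{thm:criterion} applies.
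\end{pf}

The next Proposition shows that the new summands live where the Reid--Tai condition fails.

\begin{prop}
Suppose that $\clX$ has trivial generic stabilizer. Let $\clX^\circ\subset\clX$ be the complement of the images of $\clX_2,\dots,\clX_\ell$. For every $\tau\in\rel$, exactly one primitive idempotent of $(H,\circ_\tau)$ restricts to $\one$ on $I\clX^\circ$, and all the others restrict to $0$.
\end{prop}

\begin{pf}
As in the proof of Lemma \ref{lem:restrict}, the product $\circ_\tau$ is compatible with restriction to open subsets of $X$. On $I\clX^\circ$ the class $\tau$ becomes a multiple of $\one$. So restriction is a unital homomorphism to the even Chen--Ruan ring of $\clX^\circ$. The stack $\clX^\circ$ is nonempty and connected, and its twisted sectors have positive age. This ring is therefore graded with degree $0$ part $\bbC$, and its only idempotents are $0$ and $\one$.
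\end{pf}

\begin{rmk}
The inequality (\ref{eq:main}) is sharp, both for gerbes and for orbifolds with trivial generic stabilizer. For a $\mu_r$-root gerbe over a variety with nef canonical bundle, \cite{AJT1} and Theorem \ref{thm:criterion} give $N=\ell=r$. For an orbifold curve of positive genus with stacky points of orders $r_1,\dots,r_k$, we have $\ell=1+\sum_j(r_j-1)$ and $\dim H=\ell+1$. All genus $0$ maps have degree $0$, so the class of a point is nilpotent by the divisor equation. Hence $N=\ell$.

The inequality can also be strict. For example, $\ell(\bbP^n)=1$ and $N(\bbP^n)=n+1$.
\end{rmk}

\end{document}
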